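\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{libertine}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{thm-restate}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\usepackage[capitalize,nameinlink]{cleveref}
\setlist{topsep=4pt,itemsep=3pt,parsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\preceq}{\preccurlyeq}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Dd}{\mathscr{D}}
\newcommand{\Tt}{\mathscr{T}}
\newcommand{\Cols}{\mathcal{C}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Minors}{\mathsf{Minors}}
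\newcommand{\WReach}{\mathsf{WReach}}
\newcommand{\wcol}{\mathsf{wcol}}
\newcommand{\dist}{\mathsf{dist}}

\title{Sparse transductions and congested shallow minors: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Gajarsk\'y, G{\l}adkowski, Jedelsk\'y, Pilipczuk, and Toru\'nczyk proved that a weakly sparse class transducible from a class $\Cc$ of bounded expansion consists of shallow minors, with bounded congestion, of graphs from $\Cc$ extended by a universal vertex. We give a short proof of this theorem, in two independent steps:
\begin{itemize}
\item If a $K_{t,t}$-free graph $H$ is transduced from an \emph{arbitrary} graph $G$, then $\Oh(t^2)$ vertices cover all edges of $H$ whose endpoints are far apart in $G$. This remains true after a bounded number of vertices of $G$ are isolated. The reason is Gaifman locality together with the triangle inequality.
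\item Given an order with small weak coloring numbers, route each edge of $H$ along a short path whose least vertex is as large as possible. By the first step, these paths assemble into the required minor model.
\end{itemize}
The proof uses neither Ramsey's theorem nor set-pair inequalities, and it yields congestion quadratic in $t$. The known consequences follow, including the strictness of the treewidth hierarchy under transductions.
\end{abstract}

\section{Introduction}

A \emph{transduction} produces new graphs from a graph $G$ in three steps: color the vertices of $G$, join the pairs of vertices that satisfy a fixed first-order formula, and pass to an induced subgraph. A class $\Dd$ is \emph{transducible} from a class $\Cc$ if a single transduction produces all of $\Dd$ from the members of $\Cc$. This relation serves as the notion of containment in the model-theoretic study of graph classes; see the survey of Pilipczuk~\cite{Survey}.

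To show that one class is transducible from another, it is enough to exhibit a formula. Showing the opposite requires an argument that handles all formulas at once. For instance, Braunfeld, Ne\v{s}et\v{r}il, Ossona de Mendez, and Siebertz~\cite{BNOS} separated consecutive levels of the pathwidth hierarchy, while the case of treewidth remained open. It was settled by Gajarsk\'y, G{\l}adkowski, Jedelsk\'y, Pilipczuk, and Toru\'nczyk~\cite{GGJPT}, who reduced such questions about sparse classes to combinatorics. In their theorem below, $\Cc^\circ$ arises by adding a universal vertex to each graph of $\Cc$, and $\Minors^k_k$ denotes taking minors of congestion and depth at most $k$ (see \cref{sec:prelims}).

\begin{restatable}[\cite{GGJPT}]{theorem}{mainThm}\label{thm:main}
If a weakly sparse class $\Dd$ is transducible from a class $\Cc$ of bounded expansion, then $\Dd\subseteq\Minors^k_k(\Cc^\circ)$ for some $k\in\N$.
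\end{restatable}

Hlin\v{e}n\'y and Jedelsk\'y~\cite{HJ} have since used \cref{thm:main} to describe, in terms of drawings, the weakly sparse transductions of graphs embeddable in a surface. Its original application was to the following separations.

\begin{restatable}[\cite{GGJPT}]{theorem}{sepThm}\label{thm:sep}
No transduction produces
\begin{enumerate}[label=(\roman*)]
\item all graphs of treewidth at most $t+1$ from graphs of treewidth at most $t$, where $t\geq 0$;
\item all graphs of Hadwiger number at most $t+2$ from graphs of Hadwiger number at most $t$, where $t\geq 1$;
\item all graphs of treewidth at most $4$ from planar graphs.
\end{enumerate}
\end{restatable}

The proof of \cref{thm:main} in~\cite{GGJPT} orders the source graph so that its weak coloring numbers are small, and distributes the edges of the transduced graph among the vertices of the source. Most of the work goes into showing that the edges received by any one vertex have a small vertex cover. This is done by analyzing how weak reachability sets intersect along a matching. The analysis uses two rounds of pigeonholing, the Local Feferman--Vaught Theorem~\cite{Dreier,PST}, Ramsey's theorem, and a Bollob\'as-type inequality for set pairs, which is proved by a separate induction.

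\paragraph*{Our results.}
We give a shorter proof of \cref{thm:main}. The point is that the small vertex covers have nothing to do with the order, or with the sparsity of the source graph. For \emph{every} source graph and \emph{every} small vertex set $S$, the transduced edges whose endpoints are locally separated by $S$ have a small vertex cover (\cref{lem:cover}). In this generality there are no reachability sets to analyze, and the triangle inequality takes the place of both Ramsey's theorem and the set-pair inequality. The order is needed only to pick one path and one separator for each edge.

We rely on two classical theorems: Gaifman's locality theorem and Zhu's theorem on weak coloring numbers. For a fixed transduction and source class, a $K_{t,t}$-free output receives a model of congestion $\Oh(t^2)$, whereas the bound in~\cite{GGJPT} involves a Ramsey number. In \cref{sec:growth} we deduce \cref{thm:sep}; that deduction is the one from~\cite{GGJPT}, and is included for completeness.

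\paragraph*{Relation to earlier work.}
We keep from~\cite{GGJPT} the plan of attaching a small vertex cover to each vertex of an order that begins with the universal vertex, and the resulting count of the congestion. Trading a few vertices for colors before applying locality is a standard device, which also underlies the local decomposition lemma of~\cite{PST}. The closest relative of \cref{lem:cover} is the flip sparsification lemma of Drabik, Dumas, M\"ahlmann, Przybyszewski, and Toru\'nczyk~\cite[Section~3]{DDMPT}. It says that in a $K_{t,t}$-free graph, a flip on $k$ parts can be simulated by deleting at most $kt^2$ vertices, at the cost of a factor $3$ in the distances. Combined with locality, it gives another route to \cref{lem:cover}. Our argument is direct and involves no flips, but it shares the factor $3$ and the count $t^2-t(t-1)=t$ with theirs.

\section{Preliminaries}\label{sec:prelims}

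\paragraph*{Graphs.}
Graphs are finite and simple. We write $\dist_G(u,v)$ for the distance in $G$, which is infinite between different components. A graph is \emph{$K_{t,t}$-free} if it has no subgraph isomorphic to $K_{t,t}$, and a class is \emph{weakly sparse} if, for some $t\geq 1$, all its members are $K_{t,t}$-free. The \emph{Hadwiger number} of $G$ is the order of its largest complete minor. The graph $G^\circ$ consists of $G$ and one new vertex adjacent to all of $V(G)$, and $\Cc^\circ\coloneqq\{G^\circ\colon G\in\Cc\}$. A set $S\subseteq V(G)$ \emph{$d$-separates} $u$ and $v$ if every $u$--$v$ path of length at most $d$ contains a vertex of $S$, possibly as an endpoint.

\paragraph*{Congested shallow minors and bounded expansion.}
A \emph{model} of $H$ in $G$ with \emph{congestion} $c$ and \emph{depth} $d$ is a family of \emph{branch sets} $\eta(u)\subseteq V(G)$, for $u\in V(H)$, such that:
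\begin{itemize}
\item each $G[\eta(u)]$ is connected and has radius at most $d$;
\item for each $uv\in E(H)$, the sets $\eta(u)$ and $\eta(v)$ intersect or are joined by an edge; and
\item no vertex of $G$ lies in $\eta(u)$ for more than $c$ vertices $u$.
\end{itemize}
The class $\Minors^c_d(\Cc)$ comprises the graphs that have such a model in a member of $\Cc$. A class $\Cc$ has \emph{bounded expansion}~\cite{Sparsity} if, for each $d$, the average degree is bounded on $\Minors^1_d(\Cc)$.

\paragraph*{Weak coloring numbers.}
Let $\preceq$ be a total order on $V(G)$. For $v\in V(G)$, the set $\WReach_d[v]$ consists of those $x$ for which some $v$--$x$ walk of length at most $d$ visits no vertex smaller than $x$. (Using paths instead of walks gives the same set.) The \emph{weak $d$-coloring number} $\wcol_d(G)$ is the minimum, over all orders, of $\max_v|\WReach_d[v]|$, and $\wcol_d(\Cc)$ is its supremum over $G\in\Cc$. Placing the universal vertex first adds only that vertex to each $\WReach_d[v]$, so
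\begin{equation}\label{eq:apex}
\wcol_d(G^\circ)\leq\wcol_d(G)+1.
\end{equation}

\begin{theorem}[Zhu~\cite{Zhu}]\label{thm:zhu}
The classes of bounded expansion are exactly the classes $\Cc$ with $\wcol_d(\Cc)<\infty$ for all $d\in\N$.
\end{theorem}

\paragraph*{First-order logic and transductions.}
For a finite set $\Cols$, a \emph{$\Cols$-colored graph} is a graph with one unary predicate for each element of $\Cols$. Formulas are first-order and may use equality, the adjacency relation $E$, and these predicates. Given a symmetric formula $\phi(x,y)$ and a $\Cols$-colored graph $G$, let $\phi(G)$ be the graph on $V(G)$ whose edges are the pairs $u\neq v$ with $G\models\phi(u,v)$. A class $\Dd$ is \emph{transducible} from $\Cc$ if there are $\Cols$ and $\phi$ such that each $H\in\Dd$ is an induced subgraph of $\phi(G)$, for some $\Cols$-colored graph $G$ whose underlying graph is in $\Cc$.

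A formula $\psi(x,y)$ is \emph{$\rho$-local} if, for all $G,u,v$, the truth value of $\psi(u,v)$ is the same in $G$ as in the colored subgraph induced by the vertices at distance at most $\rho$ from $\{u,v\}$.

\begin{theorem}[Gaifman~\cite{Gaifman}]\label{thm:gaifman}
A formula $\phi(x,y)$ of quantifier rank $q$ is equivalent to a Boolean combination of sentences and $7^q$-local formulas.
\end{theorem}

It matters that the radius does not depend on the number of colors. We use \cref{thm:gaifman} through the following well-known consequence (cf.~\cite[Section~2]{BDGKMST}).

\begin{corollary}\label{cor:local}
Let $\phi(x,y)$ be a formula of quantifier rank $q$ over $\Cols$-colored graphs, and put $r\coloneqq 2\cdot 7^q+1$. There is $\ell\in\N$ such that every $\Cols$-colored graph $G$ has a labeling $\lambda\colon V(G)\to\{1,\ldots,\ell\}$ with the following property: if $\lambda(u)=\lambda(u')$ and both $u$ and $u'$ are at distance more than $r$ from $v$, then
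\[G\models\phi(u,v)\quad\Longleftrightarrow\quad G\models\phi(u',v).\]
\end{corollary}
\begin{proof}
Let $p$ bound the quantifier ranks of the local formulas given by \cref{thm:gaifman}, and let $B_u$ be the colored subgraph induced by the ball of radius $7^q$ around $u$. Label $u$ by the rank-$p$ type of $(B_u,u)$; the number of such types is bounded in terms of $p$ and $\Cols$. For $u,u',v$ as in the statement, the $7^q$-neighborhoods of $\{u,v\}$ and $\{u',v\}$ induce the disjoint unions $B_u\uplus B_v$ and $B_{u'}\uplus B_v$. Disjoint unions preserve equality of rank-$p$ types, as one sees by playing the Ehrenfeucht--Fra\"iss\'e game on each summand separately. Hence each local formula has the same value on $(u,v)$ as on $(u',v)$, and so does $\phi$.
\end{proof}

\section{From transductions to congested minors}\label{sec:main}

This section is devoted to the main theorem, which we restate.

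\mainThm*

All the logic in the proof is contained in the next lemma. It makes no assumption on the graph $G$.

\begin{lemma}\label{lem:cover}
Let $\phi(x,y)$ be a symmetric formula of quantifier rank $q$ over $\Cols$-colored graphs, and put $d\coloneqq 3(2\cdot 7^q+1)$. For every $s\in\N$ there is $\ell\in\N$ with the following property. Let $G$ be a $\Cols$-colored graph, let $H$ be a $K_{t,t}$-free induced subgraph of $\phi(G)$, where $t\geq 1$, and let $S$ be a set of at most $s$ vertices of $G$. Then some set of at most $2\ell t^2$ vertices contains an endpoint of every edge $uv\in E(H)$ such that $S$ $d$-separates $u$ and $v$ in $G$.
\end{lemma}

We first show how the theorem follows.

\begin{proof}[Proof of \cref{thm:main} using \cref{lem:cover}]
Let $\Cols$ and $\phi$ witness transducibility, and let all members of $\Dd$ be $K_{t,t}$-free. Take $d$ from \cref{lem:cover}, put $s\coloneqq\wcol_{2d}(\Cc)+1$, which is finite by \cref{thm:zhu}, and take $\ell$ from \cref{lem:cover} for this $s$.

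Let $H\in\Dd$ be an induced subgraph of $\phi(G)$, where $G$ is a colored member of $\Cc$. By~\eqref{eq:apex}, we can order $V(G^\circ)$ so that $|\WReach_{2d}[w]|\leq s$ for all $w$; weak reachability will always refer to $G^\circ$ with this order. For each $w\in V(G^\circ)$, let $X_w$ be the set that \cref{lem:cover} provides for $G$, $H$, and
\[S_w\coloneqq\WReach_{2d}[w]\cap V(G).\]

For each edge $e=uv$ of $H$, choose a $u$--$v$ path $P_e$ of length at most $d$ in $G^\circ$ \emph{whose least vertex $w_e$ is as large as possible}. There is a path to choose, thanks to the universal vertex. Then $S_{w_e}$ $d$-separates $u$ and $v$ in $G$. Indeed, let $Q$ be a $u$--$v$ path of length at most $d$ in $G$, with least vertex $x$. The choice of $P_e$ gives $x\preceq w_e$. So the walk from $w_e$ to $u$ along $P_e$, and then on to $x$ along $Q$, shows that $x\in S_{w_e}$.

Consequently, $e$ has an endpoint in $X_{w_e}$. Pick one and call it the \emph{owner} of $e$. For $u\in V(H)$, define
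\[\eta(u)\coloneqq\{u\}\cup\bigcup\{V(P_e)\colon e\text{ is owned by }u\}.\]
This set is a union of paths of length at most $d$ starting at $u$, so it induces a connected graph of radius at most $d$. If $u$ owns $uv$, then $v\in\eta(u)\cap\eta(v)$. Finally, suppose $z\in\eta(u)$ and $z\neq u$. Then $z$ lies on $P_e$ for an edge $e$ owned by $u$, and so
\[w_e\in\WReach_d[z]\qquad\text{and}\qquad u\in X_{w_e}.\]
Given $z$, this leaves at most $s$ options for $w_e$, and for each of them at most $2\ell t^2$ options for $u$. Thus $\eta$ is a model of $H$ in $G^\circ$ with depth $d$ and congestion $2s\ell t^2+1$. We take $k$ to be the larger of these two numbers.
\end{proof}

It remains to prove the lemma.

\begin{proof}[Proof of \cref{lem:cover}]
We first replace $S=\{a_1,\ldots,a_m\}$ by colors. Obtain $G'$ from $G$ by deleting all edges incident to $S$ and adding colors $A_i\coloneqq\{a_i\}$ and $N_i\coloneqq N_G(a_i)$ for $i\leq m$; for $m<i\leq s$, leave $A_i$ and $N_i$ empty. Obtain $\phi'$ from $\phi$ by replacing each atom $E(x,y)$ with
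\[E(x,y)\ \vee\ \bigvee_{i=1}^s\Big(\big(A_i(x)\wedge N_i(y)\big)\vee\big(A_i(y)\wedge N_i(x)\big)\Big).\]
Then $\phi'(u,v)$ holds in $G'$ exactly when $\phi(u,v)$ holds in $G$. The formula $\phi'$ depends only on $\phi$ and $s$, and it still has quantifier rank $q$. Apply \cref{cor:local} to $\phi'$ and $G'$ to get $r$, $\ell$, and $\lambda$; note that $d=3r$.

From now on, distances are measured in $G'$. Call an edge $uv$ of $H$ \emph{long} if $\dist(u,v)>3r$. A path with at least one edge in $G'$ avoids $S$, so every edge that we have to cover is long. The endpoints of a maximal matching of long edges cover all long edges. Hence it suffices to rule out a matching of $\ell t^2$ long edges.

Such a matching contains $t^2$ edges $u_1v_1,\ldots,u_{t^2}v_{t^2}$ with all labels $\lambda(u_i)$ equal. Since $u_jv_j$ is a long edge, \cref{cor:local} lets us substitute $u_i$ for $u_j$ whenever $u_i$ is far from $v_j$:
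\begin{equation}\label{eq:far}
\dist(u_i,v_j)>r\quad\Longrightarrow\quad u_iv_j\in E(H).
\end{equation}
Let $I_j\coloneqq\{i\colon\dist(u_i,v_j)\leq r\}$, and distinguish two cases.
\begin{itemize}
\item \emph{Some $I_j$ has at least $t$ elements.} For all $i,i'\in I_j$ we have $\dist(u_i,u_{i'})\leq 2r$ and $\dist(u_{i'},v_{i'})>3r$, hence $\dist(u_i,v_{i'})>r$. By~\eqref{eq:far}, the set $\{u_i\colon i\in I_j\}$ is complete to $\{v_i\colon i\in I_j\}$ in $H$.
\item \emph{Every $I_j$ has at most $t-1$ elements.} Then at least $t^2-t(t-1)=t$ indices $i$ lie outside $I_1\cup\ldots\cup I_t$. By~\eqref{eq:far}, the corresponding vertices $u_i$ are adjacent in $H$ to all of $v_1,\ldots,v_t$.
\end{itemize}
In both cases $H$ contains $K_{t,t}$, a contradiction.
\end{proof}

\section{Growth of the weak coloring numbers}\label{sec:growth}

We now pass from \cref{thm:main} to \cref{thm:sep}, following~\cite[Section~4]{GGJPT}. The link is that a congested shallow minor can only rescale the weak coloring numbers.

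\begin{lemma}[\cite{GGJPT}]\label{lem:wcol}
If $H$ has a model in $G$ with congestion $k$ and depth $k$, then $\wcol_d(H)\leq k\cdot\wcol_{(4k+1)d}(G)$ for all $d\in\N$.
\end{lemma}
\begin{proof}
Fix an order of $G$ attaining $\wcol_{(4k+1)d}(G)$, and let $\gamma(u)$ be the least vertex of the branch set $\eta(u)$. Order $V(H)$ according to $\gamma$, breaking ties arbitrarily. Suppose a walk $W$ in $H$ witnesses $u\in\WReach_d[v]$. No branch set of a vertex of $W$ contains a vertex smaller than $\gamma(u)$. For each edge $xy$ of $W$, some walk of length at most $2k+1+2k$ joins $\gamma(x)$ to $\gamma(y)$ within $\eta(x)\cup\eta(y)$. Concatenating these walks shows that $\gamma(u)\in\WReach_{(4k+1)d}[\gamma(v)]$ in $G$. The bound follows, as $\gamma$ takes each value at most $k$ times.
\end{proof}

Together with \cref{thm:main} and~\eqref{eq:apex}, this gives the invariant introduced in~\cite{GGJPT}.

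\begin{corollary}\label{cor:growth}
If a weakly sparse class $\Dd$ is transducible from a class $\Cc$ of bounded expansion, then there is $k\in\N$ such that $\wcol_d(\Dd)\leq k\cdot\wcol_{(4k+1)d}(\Cc)+k$ for all $d\in\N$.
\end{corollary}

Let $\Tt_t$ denote the class of graphs of treewidth at most $t$. We use the following published bounds, in which $t$ is fixed and $d$ grows.
\begin{itemize}
\item We have $\wcol_d(\Tt_t)=\binom{d+t}{t}=\Theta(d^t)$~\cite{GKRSS}.
\item The weak $d$-coloring number is $\Oh(d^3)$ for planar graphs, and $\Oh(d^t)$ for graphs of Hadwiger number at most $t$~\cite{HOQRS}. (For $t\in\{1,2\}$ these graphs are forests, so the previous bound applies.)
\end{itemize}

\sepThm*
\begin{proof}
Let $a\in\N$, and let $\Cc$ be a class with $\wcol_d(\Cc)=\Oh(d^a)$; it has bounded expansion by \cref{thm:zhu}. The class $\Tt_{a+1}$ is $K_{a+2,a+2}$-free and has weak $d$-coloring number $\Theta(d^{a+1})$. By \cref{cor:growth}, it is not transducible from $\Cc$. Taking $\Cc=\Tt_t$ and $a=t$ proves (i). Taking the graphs of Hadwiger number at most $t$ and $a=t$ proves (ii), because every graph in $\Tt_{t+1}$ has Hadwiger number at most $t+2$. Taking the planar graphs and $a=3$ proves (iii).
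\end{proof}

\end{document}
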